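\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\sF}{\mathsf F}
\newcommand{\sN}{\mathsf N}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The Variational Principle in Dual Reproducing Kernel Hilbert Spaces
and a Critical Dimension for the Gibbsianness of Determinantal Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be the stationary determinantal point process on $\Z^d$ with symbol
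$k:\T^d\to[0,1]$, and put $w=k/(1-k)$. We show that $\mu$ is a Gibbs measure
for an absolutely summable potential if and only if $w$ and $1/w$ are
integrable and the variational principle of Shirai, Takahashi and Yoo holds.
That principle is in turn equivalent to spectral synthesis for Fourier series
in $L^2(w)$. We then find, in every dimension, how regular $k$ must be for
integrability alone to suffice. For exponentially decaying kernels it suffices
when $d\le3$. For each $d\ge4$ we give an explicit kernel of finite range for
which it does not. In dimensions one, two and three there are counterexamples
of class $C^{0,s}$, $C^{1,s}$ and $C^\infty$ respectively, for any $s<1$. Thus
the variational principle is false in the generality in which it has been
stated, and the trigonometric system on the circle can be complete and minimal,
but not hereditarily complete, for a H\"older weight with a single zero.
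\end{abstract}
{\bf Running head}. A Critical Dimension for Determinantal Processes

\section{Introduction}

The subject of this paper is the question of which stationary determinantal
point processes (DPP's) on a lattice are Gibbs measures. We answer it by means
of a variational principle in a dual pair of reproducing kernel Hilbert spaces
(RKHS's), and we determine how the validity of this principle depends on the
dimension.

Let $E=\Z^d$, let $K$ be the convolution operator on $l^2(E)$ with symbol
$k:\T^d\to[0,1]$, and let $\mu$ be its DPP. The interaction operator
$A=K(I-K)^{-1}$ has the symbol $w=k/(1-k)$. When $w$ and $1/w$ are integrable,
the norms
\begin{equation}
\|u\|_-^2=\int|\hat u|^2w,\qquad \|v\|_+^2=\int|\hat v|^2/w
\end{equation}
define two RKHS's $\cH_-$ and $\cH_+$ on $E$ which are dual to each other.
Given a partition $E=\{x\}\cup\xi\cup\ol\xi$, let $\alpha$ be the squared
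distance in $\cH_-$ from the unit vector $e_x$ to the span of
$\{e_y:y\in\xi\}$. Let $\beta$ be the squared distance in $\cH_+$ from $e_x$ to
the span of $\{e_y:y\in\ol\xi\}$. The variational principle is the assertion
that
\begin{equation}\label{eq:vp}
\alpha\beta=1\quad\text{for every partition.}
\end{equation}
Shirai and Takahashi \cite{ST} proved \eqref{eq:vp} when the spectrum of $K$
lies in $(0,1)$, and deduced the Gibbs property. Yoo \cite[Theorem 2.3]{Y}
stated it under a hypothesis which, for convolution operators, covers every
bounded $w$ with $1/w\in L^1$.

We first show that integrability of $w^{\pm1}$ together with \eqref{eq:vp} is
necessary and sufficient for $\mu$ to be Gibbsian in the classical sense, that
is, for an absolutely summable potential (Theorem \ref{thm:criterion}). Our main
results (Theorems \ref{thm:positive}--\ref{thm:low}) say when integrability
implies \eqref{eq:vp}. Among symbols $k$ with $w^{\pm1}\in L^1$ the answer is as
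follows.
\begin{center}
\begin{tabular}{c|l|l}
$d$&\eqref{eq:vp} holds for all $k$ of class&\eqref{eq:vp} fails for some $k$ of class\\ \hline
$1$&Lipschitz&$C^{0,s}$, for any $s<1$\\
$2$&$C^{1,1}$&$C^{1,s}$, for any $s<1$\\
$3$&real analytic&$C^\infty$\\
$\ge4$&&trigonometric polynomial
\end{tabular}
\end{center}
The first two positive entries reduce at once to the case of \cite{ST}. The
third allows both $0$ and $1$ in the spectrum of $K$. Each negative entry
contradicts \cite[Theorem 2.3]{Y}; see Remark \ref{rem:gap}. The last one gives
finitely dependent DPP's, of arbitrarily low density, whose conditional
probabilities are bounded away from $0$ and $1$ but have no continuous version.

Let us place these results among earlier ones. Lyons and Steif \cite{LS}
characterized uniform insertion and deletion tolerance, and also phase
uniqueness, for stationary DPP's. All our examples have these properties, so
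Gibbsianness is a strictly finer matter. For continuous spaces see \cite{GY}.
In prediction theory, $\alpha\beta=1$ is known as the duality principle for the
spectral densities $w$ and $1/w$ \cite{CMP,U,KPI,KM}. Our examples show that
$w^{\pm1}\in L^1$ does not guarantee it for arbitrary index sets. In operator
theory, \eqref{eq:vp} is hereditary completeness. Abstract systems without this
property are classical \cite{Ma,LW}, and the overlapping chains in Section
\ref{sec:examples} are in the spirit of the example of Larson and Wogen
\cite{LW}. Baranov, Belov and Borichev \cite{BBB} found such systems of
nonharmonic exponentials, and Semenov \cite{Se} did so in spaces with power
weights. In those works the frequencies are chosen for the purpose. We know of
no earlier example for the trigonometric system itself.

The plan is the following. Section 2 fixes the setting and states the results.
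Section 3 proves the criterion for Gibbsianness, and Section 4 the variational
principle for regular symbols. Section 5 constructs the counterexamples. The
Appendix applies the results to some familiar symbols.

\section{Preliminaries and Main Results}

We identify $\T^d$ with $[-\pi,\pi]^d$ and integrate over it with respect to
normalized Lebesgue measure. The letter $C$ denotes positive constants that may
change from line to line, and $f\asymp g$ means $C^{-1}f\le g\le Cf$.

\subsection{Reproducing Kernel Hilbert Spaces}

A \emph{weight} is a function $m\ge0$ on $\T^d$ with $m,1/m\in L^1$. Then
$L^2(m)\subset L^1$. We let $\cH(m)$ be the space of the functions
\[
u(x)=\int\hat u(\theta)e^{-ix\cdot\theta}\,d\theta,\quad x\in E,\qquad
\hat u\in L^2(m),
\]
with the norm $\|u\|_m^2=\int|\hat u|^2m$. Point evaluations are continuous, the
norm is translation invariant, and finitely supported functions are dense. We
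write $\|\cdot\|_0$ for the norm of $l^2(E)$. The pairing
\[
\langle u,v\rangle:=\int\ol{\hat u}\,\hat v,\qquad
|\langle u,v\rangle|\le\|u\|_m\|v\|_{1/m},
\]
identifies each of $\cH(m)$ and $\cH(1/m)$ isometrically with the dual of the
other. It equals $\sum_x\ol{u(x)}v(x)$ if $u$ or $v$ is finitely supported.

For $S\subset E$, let $\sF(S)$ be the space of finitely supported functions
vanishing off $S$. Let $\sN(S)$ be the closed subspace of all $u\in\cH(m)$
vanishing off $S$. We say that $m$ \emph{admits synthesis} if
\begin{equation}\label{eq:synthesis}
\ol{\sF(S)}=\sN(S)\quad\text{in }\cH(m)\quad\text{for every }S\subset E.
\end{equation}
This means that each $f\in L^2(m)$ is a limit of trigonometric polynomials which
use only the frequencies occurring in the Fourier series of $f$. One also says
that the trigonometric system is hereditarily complete in $L^2(m)$. The property
is unchanged if $m$ is replaced by $m'\asymp m$.

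\subsection{Determinantal Point Processes and Gibbs Measures}

Let $k:\T^d\to[0,1]$ be measurable and define $K$ by $\widehat{Ku}=k\hat u$. The
DPP $\mu$ is the unique law of a random set $\zeta\subset E$ such that
$\mu(\zeta\supset\La)=\det K_\La$ for every finite $\La$ \cite{LS,ST}. Here
$K_\La=(K(x,y))_{x,y\in\La}$. We abbreviate $\xi_\La=\xi\cap\La$ and
$x\xi=\{x\}\cup\xi$. One has $\mu(\zeta_\La=\emptyset)=\det(I-K_\La)$. If
$I-K_\La$ is invertible, then
\begin{equation}\label{eq:marginal}
\mu(\zeta_\La=\xi_\La)=\det(I-K_\La)\det A_{[\La]}(\xi_\La,\xi_\La),\qquad
A_{[\La]}:=K_\La(I-K_\La)^{-1}.
\end{equation}

We call $\mu$ a \emph{Gibbs measure} if it satisfies the DLR equations for a
potential $(\Phi_X)$, indexed by the finite sets $X\subset E$, with
$\sum_{X\ni x}\|\Phi_X\|_\infty<\infty$ for each $x$. The potential need not be
translation invariant. By Kozlov's theorem (\cite{Ko}; see
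\cite[Theorem 2.12]{EFS}), this holds if and only if the conditional
probabilities in every finite set, given the configuration outside, have
strictly positive versions which are continuous in the product topology.

It is enough to look at single sites. Thus $\mu$ is a Gibbs measure if and only
if for each $x$ there is a continuous function
$c(x,\cdot):2^{E\setminus\{x\}}\to(0,\infty)$, the Papangelou intensity, with
\begin{equation}\label{eq:gibbs}
\mu(x\in\zeta\mid\zeta\setminus\{x\}=\xi)=\frac{c(x,\xi)}{1+c(x,\xi)}
\quad\text{almost surely.}
\end{equation}
Indeed, given $\xi$ outside $\La$, the odds of $\{x_1,\dots,x_n\}\subset\La$
against the empty set are then $\prod_jc(x_j,x_1\cdots x_{j-1}\xi)$.

\subsection{Results}

Put $w=k/(1-k)$. The following hypothesis says exactly that $w$ is a weight,
because $2+w+1/w=1/(k(1-k))$.

\medskip
(H) The function $1/(k(1-k))$ is integrable on $\T^d$.

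\medskip\noindent
Under (H) we set $\cH_-=\cH(w)$ and $\cH_+=\cH(1/w)$, with norms
$\|\cdot\|_\mp$. For $\xi\subset E\setminus\{x\}$ put
$\ol\xi=E\setminus x\xi$ and
\begin{equation}
\alpha(x,\xi):=\inf_{f\in\sF(\xi)}\|e_x-f\|_-^2,\qquad
\beta(x,\xi):=\inf_{g\in\sF(\ol\xi)}\|e_x-g\|_+^2.
\end{equation}

\begin{thm}\label{thm:criterion}
For any measurable $k:\T^d\to[0,1]$ the following are equivalent.
\begin{itemize}
\item[(a)] $\mu$ is a Gibbs measure.
\item[(b)] (H) holds, and $\alpha(x,\xi)\beta(x,\xi)=1$ for all $x$ and $\xi$.
\item[(c)] (H) holds, and $w$ admits synthesis.
\end{itemize}
In this case the continuous Papangelou intensity is $c=\alpha$.
\end{thm}

\begin{thm}\label{thm:positive}
Let $k$ satisfy (H). Then (a)--(c) hold in each of the following cases:
\begin{itemize}
\item[(i)] $d=1$ and $k$ is Lipschitz, or $d=2$ and $k\in C^{1,1}$;
\item[(ii)] $d=3$ and $k$ is real analytic;
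\item[(iii)] $d\ge3$, $k$ is real analytic, and its Hessian has rank at least
two at every point where $k=0$ or $k=1$.
\end{itemize}
\end{thm}

Real analyticity of $k$ means exponential decay of $K(x,y)$. So for $d\le3$, a
stationary DPP with exponentially decaying kernel is a Gibbs measure if and only
if (H) holds. This stops being true in dimension four.

\begin{thm}\label{thm:finite}
Let $d\ge4$ and
\begin{equation}\label{eq:P}
P(\theta):=\prod_{j=1}^d\Big[(1+2\cos\theta_j)^2+\sum_{l\ne j}(1-\cos\theta_l)^2\Big].
\end{equation}
If $w\asymp P$, then (H) holds but (a)--(c) fail. This applies to $w=zP$ for
every activity $z>0$, where $A$ has finite range. It also applies to $k=\eps P$
for $0<\eps<1/\max P$, where $K$ has finite range.
\end{thm}

The regularity required in low dimensions is also sharp.

\begin{thm}\label{thm:low}
Let $0<s<1$. Each of the classes $C^{0,s}(\T)$, $C^{1,s}(\T^2)$ and
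$C^\infty(\T^3)$ contains a symbol $0\le k\le1/2$, vanishing only at the origin,
for which (H) holds but (a)--(c) fail.
\end{thm}

\begin{rem}\label{rem:gap}
The operators $A$ in Theorems \ref{thm:finite} and \ref{thm:low} are bounded and
injective, and $\cH_-$ is a RKHS. They therefore satisfy the hypothesis of
\cite[Theorem 2.3]{Y} and violate its conclusion. The step that fails is
\cite[Lemma 3.7]{Y}. It identifies the infimum of $\|u\|_-^2$ over the
extensions $u\in l^2(E)$ of a function on a set $R$ with the infimum over its
extensions $u\in\cH_-$. For the function $e_x$ on $R=x\ol\xi$, these infima are
$\alpha$ and $1/\beta$, by Lemma \ref{lem:dual} below. The DLR statement in
\cite[Theorem 2.5]{Y} does not assert continuity of the specification, and our
examples do not contradict it.
\end{rem}

\section{Proof of the Criterion for Gibbsianness}

We first relate $\alpha$ and $\beta$ to synthesis, and then to conditional
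probabilities. In the next two lemmas (H) is assumed, and $\ol{\sF(S)}$ and
$\sN(S)$ are taken in $\cH_-$.

\begin{lem}\label{lem:dual}
Let $S=x\xi$. The squared norm of the functional $u\mapsto u(x)$ is
$1/\alpha(x,\xi)$ on $\ol{\sF(S)}$ and $\beta(x,\xi)$ on $\sN(S)$. Moreover:
\begin{itemize}
\item[(1)] $(\int1/w)^{-1}\le1/\beta\le\alpha\le\int w$;
\item[(2)] $\ol{\sF(S)}=\sN(S)$ if and only if $\alpha\beta=1$ at
$(y,S\setminus\{y\})$ for every $y\in S$;
\item[(3)] $\alpha(x,\xi)\beta(x,\xi)=1$ if $\xi$ or $\ol\xi$ is finite.
\end{itemize}
\end{lem}

\begin{proof}
We have $\alpha=\inf\{\|u\|_-^2:u\in\sF(S),\ u(x)=1\}$, which gives the first
norm. The annihilator of $\sF(\ol\xi)\subset\cH_+$ is $\sN(S)$. The dual formula
for the distance from $e_x$ to $\sF(\ol\xi)$ therefore gives the second. The
middle inequality in (1) follows, and the other two come from the choices $f=0$
and $g=0$.

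By Pythagoras' theorem, $\beta-1/\alpha$ is the squared norm of the evaluation
at $x$ on $\sN(S)\ominus\ol{\sF(S)}$. This space is trivial exactly when the
evaluations at all points of $S$ vanish on it, which proves (2).

If $S$ is finite, then $\sF(S)=\sN(S)$. If $S$ is cofinite and $u\in\sN(S)$,
choose $u_n\in\sF(E)$ converging to $u$. Then $u_n\to0$ on the finite set
$E\setminus S$, so $1_Su_n\to u$. Now (3) follows from (2).
\end{proof}

For finite $\La\ni x$ put
\[
\alpha_\La(x,\xi):=\alpha(x,\xi\cap\La),\qquad
\beta_\La(x,\xi):=\beta(x,\xi\cup\La^c).
\]
These depend only on $\xi_\La$, and they decrease to $\alpha$ and $\beta$ as
$\La\uparrow E$. Under (H) we have $0<K_\La<I$, so all the probabilities
\eqref{eq:marginal} are positive. Define
\[
\alpha_{[\La]}(x,\xi):=\mu(\zeta_\La=x\xi_\La)/\mu(\zeta_\La=\xi_\La).
\]
The following comparison is the one used in \cite{ST,Y}. We include the proof
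because $A$ may be unbounded here.

\begin{lem}\label{lem:sandwich}
$1/\beta_\La\le\alpha_{[\La]}\le\alpha_\La$.
\end{lem}

\begin{proof}
For $f\in\sF(\La)$, the Schwarz inequality gives
\[
(f,K_\La^{-1}f)_0=\sup_{0\ne g\in\sF(\La)}\frac{|(f,g)_0|^2}{\int k|\hat g|^2}
\le\int\frac{|\hat f|^2}{k}.
\]
The same holds for $I-K$ and $1-k$. Since $A_{[\La]}=(I-K_\La)^{-1}-I$ and
$B_{[\La]}:=A_{[\La]}^{-1}=K_\La^{-1}-I$, we get
\[
(f,A_{[\La]}f)_0\le\|f\|_-^2,\qquad (f,B_{[\La]}f)_0\le\|f\|_+^2.
\]
By \eqref{eq:marginal} and Jacobi's identity for complementary minors,
\[
\alpha_{[\La]}=\frac{\det A_{[\La]}(x\xi_\La,x\xi_\La)}{\det A_{[\La]}(\xi_\La,\xi_\La)},
\qquad
\frac1{\alpha_{[\La]}}=\frac{\det B_{[\La]}(x\ol\xi_\La,x\ol\xi_\La)}
{\det B_{[\La]}(\ol\xi_\La,\ol\xi_\La)}.
\]
By Gram's formula, the first ratio is the minimum of $(f,A_{[\La]}f)_0$ over
$f\in\sF(x\xi_\La)$ with $f(x)=1$. It is thus at most $\alpha_\La$. In the same
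way the second ratio is at most $\beta_\La$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The equivalence of (b) and (c) is Lemma \ref{lem:dual}(2).

Assume (b). The function $\alpha=\inf_\La\alpha_\La$ is upper semicontinuous in
$\xi$, and $1/\beta=\sup_\La1/\beta_\La$ is lower semicontinuous. They are
equal, so $\alpha$ is continuous, and it is positive by Lemma \ref{lem:dual}(1).
Lemma \ref{lem:sandwich} gives $\alpha_{[\La]}\to\alpha$ everywhere. Martingale
convergence now yields \eqref{eq:gibbs} with $c=\alpha$.

Assume (a). By compactness, $c/(1+c)$ takes its values in some interval
$[\eps,1-\eps]$ with $\eps>0$, for each fixed $x$. Hence all cylinder sets have
positive probability. The conditional probability of $x\in\zeta$ given
$\zeta_{\La\setminus\{x\}}=\xi_\La$ is an average of $c/(1+c)$ over a cylinder.
It therefore lies in $[\eps,1-\eps]$, and by continuity
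\begin{equation}\label{eq:everywhere}
\alpha_{[\La]}(x,\xi)\to c(x,\xi)\quad\text{for every }\xi.
\end{equation}

We derive (H) as in \cite{LS}. Conditioning on a fully occupied set gives
$\det K_\La/\det K_{\La\setminus\{0\}}\ge\eps$. By Gram's formula,
$\eps|\int f|^2\le\int k|f|^2$ for all trigonometric polynomials $f$, and hence
for all $f\in L^2$. Taking $f=1/(k+t)$ and letting $t\downarrow0$, we find
$\int1/k\le1/\eps$. Conditioning on an empty set gives the same bound for $1-k$.
Thus (H) holds.

By \eqref{eq:everywhere} and Lemma \ref{lem:sandwich}, $1/\beta\le c\le\alpha$.
By Lemma \ref{lem:dual}(3), the three functions agree on finite and on cofinite
configurations. So
\[
\alpha_\La(x,\xi)=c(x,\xi\cap\La),\qquad 1/\beta_\La(x,\xi)=c(x,\xi\cup\La^c).
\]
Letting $\La\uparrow E$ and using the continuity of $c$, we obtain
$\alpha=c=1/\beta$.
\end{proof}

\section{Proof of the Variational Principle for Regular Symbols}

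We shall construct a summation method for Fourier series in $L^2(w)$. In the two
lemmas of this section $d\ge3$, and $m$ is a real analytic weight whose Hessian
has rank at least two at each zero of $m$.

\begin{lem}\label{lem:growth}
For $u\in\cH(m)$ and $R\ge2$,
\[
\sum_{|x|\le R}|u(x)|^2\le CR^2\log R\;\|u\|_m^2.
\]
\end{lem}

\begin{proof}
We first show that every ball $V\subset\T^d$ of radius $r\le1/2$ satisfies
\begin{equation}\label{eq:ball}
\int_V1/m\le Cr^{d-2}\log(1/r).
\end{equation}
By compactness it suffices to treat small balls near one zero of $m$. Choose
orthonormal coordinates $(y,z)\in\R^2\times\R^{d-2}$ centered there, such that
the Hessian in $y$ is positive definite. By the implicit function theorem, the
equation $\partial_ym=0$ has an analytic solution $y=\gamma(z)$. Taylor's
formula gives, locally,
\[
m(y,z)\asymp|y-\gamma(z)|^2+h(z),\qquad h(z):=m(\gamma(z),z)\ge0.
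\]
The analytic function $h$ is not identically zero, since $1/m\in L^1$. By the
Weierstrass preparation theorem, after a linear change of the variable $z$ it is
comparable to the modulus of a monic polynomial in one coordinate. Hence
$h^{-\eps}$ is integrable near $0$ for some $\eps\in(0,1)$.

Let $V'$ be the projection of $V$ on the $z$-space, so that
$|V'|\asymp r^{d-2}$. The integral of $(|y|^2+h)^{-1}$ over any disc of radius
$r$ is at most $\pi\log(1+r^2/h)$, and
$\log(1+r^2/h)\le\eps^{-1}\log(1+h^{-\eps})$. By Jensen's inequality,
\[
\int_V1/m\le C\int_{V'}\log(1+h^{-\eps})\,dz\le C|V'|\log(1+C/|V'|).
\]
This proves \eqref{eq:ball}.

Let $\kappa$ be the uniform probability density on the ball $|\theta|\le1/R$.
Its Fourier coefficients at $|x|\le R$ are at least $\cos1>1/2$. By Parseval's
identity and the Schwarz inequality,
\[
\sum_{|x|\le R}|u(x)|^2\le4\int|\kappa*\hat u|^2
\le4\int\Big(\kappa*\frac1m\Big)\big(\kappa*(m|\hat u|^2)\big)
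\le4\Big\|\kappa*\frac1m\Big\|_\infty\|u\|_m^2.
\]
Now apply \eqref{eq:ball} with $r=1/R$.
\end{proof}

To absorb the factor $\log R$ we use a logarithmic cutoff. Fix
$\omega\in C^\infty(\R)$ equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on
$[2,\infty)$. For $R\ge3$ put
\[
\omega_R(x):=\omega\Big(\frac{\log|x|}{\log R}\Big),\qquad \chi_R:=\cos\omega_R,
\]
with $\omega_R(0)=0$. Then $\chi_R=1$ for $|x|\le R$ and $\chi_R=0$ for
$|x|\ge R^2$. For each multi-index $\sigma\ne0$,
\begin{equation}\label{eq:symbol}
|\partial^\sigma\omega_R(x)|+|\partial^\sigma\chi_R(x)|
\le\frac{C_\sigma}{(1+|x|)^{|\sigma|}\log R},\qquad x\in\R^d.
\end{equation}
In particular the differences of order $d+1$ of $\chi_R$ are bounded in $l^1(E)$
uniformly in $R$. Summation by parts gives
\begin{equation}\label{eq:tail}
|\hat\chi_R(\theta)|\le C|\theta|^{-d-1}.
\end{equation}

\begin{lem}\label{lem:multiplier}
Multiplication by $\chi_R$ is bounded on $\cH(m)$ and on $\cH(1/m)$, uniformly
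in $R$.
\end{lem}

\begin{proof}
For $z\in E$ let $D_z(x)=\omega_R(x+z)-\omega_R(x)$. If $|z|=1$, then $D_z$
vanishes for $|x|>R^2+1$. Splitting into dyadic shells and using
\eqref{eq:symbol} and Lemma \ref{lem:growth}, we get
\[
\|D_zu\|_0^2\le\frac C{(\log R)^2}\sum_{1\le j\le C\log R}4^{-j}\cdot4^jj\,\|u\|_m^2
\le C\|u\|_m^2.
\]
A general $D_z$ is a sum of at most $d|z|$ translates of such functions. Since
$\|\cdot\|_m$ is translation invariant,
\begin{equation}\label{eq:Dz}
\|D_zu\|_0\le C|z|\,\|u\|_m.
\end{equation}

Let $M(z)$ be the Fourier coefficients of $m$, which decay exponentially. For
finitely supported $u$, expansion of the three quadratic forms gives the IMS
localization formula (cf.\ \cite{CFKS})
\begin{align*}
&\|u\cos\omega_R\|_m^2+\|u\sin\omega_R\|_m^2-\|u\|_m^2\\
&\qquad=\sum_{x,y}\ol{u(x)}M(x-y)u(y)\big[\cos(\omega_R(x)-\omega_R(y))-1\big].
\end{align*}
By \eqref{eq:Dz} the right side is at most
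\[
\frac12\sum_z|M(z)|\,\|D_zu\|_0\,\|D_z\,u(\cdot+z)\|_0
\le C\sum_z|M(z)||z|^2\,\|u\|_m^2.
\]
Thus $\|\chi_Ru\|_m\le C\|u\|_m$. This extends to $\cH(m)$ by density, and the
bound on $\cH(1/m)$ follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
In each case we verify condition (c).

\emph{Step 1: Case (i).} If $k(p)\in\{0,1\}$, then $k(1-k)\le C|\theta-p|^d$ near
$p$; for $d=2$ we use that the gradient vanishes at an extremum. This
contradicts (H). Hence $w\asymp1$, and \eqref{eq:synthesis} is evident.

\emph{Step 2: Reduction of (ii) to (iii).} Let $m$ be $k$ or $1-k$. Suppose that
$m(p)=0$ and that the Hessian at $p$ has rank at most one. In suitable
orthonormal coordinates $\eta=(\eta_1,\eta')\in\R\times\R^2$, the quadratic part
of $m(p+\eta)$ is a multiple of $\eta_1^2$. As $m\ge0$, the cubic part vanishes
for $\eta_1=0$, so it is divisible by $\eta_1$. Therefore
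$m(p+\eta)\le C(\eta_1^2+|\eta'|^4)$ near $0$. The integral of $1/m$ over
$|\eta_1|\le|\eta'|^2$ is then at least a positive multiple of
$\int_{|\eta'|<\delta}|\eta'|^{-2}d\eta'=\infty$. This contradicts (H).

\emph{Step 3: Case (iii).} Lemma \ref{lem:multiplier} applies to both $k$ and
$1-k$. Write $u\in\cH_-$ as $u_0+u_1$, where $\hat u_0=\hat u\,1_{\{k\le1/2\}}$.
We have $w\le1/(1-k)$ everywhere, and $1/(1-k)\le2w$ where $k>1/2$. Hence
\[
\|\chi_Ru_1\|_-\le\|\chi_Ru_1\|_{1/(1-k)}\le C\|u_1\|_{1/(1-k)}\le C\|u\|_-.
\]
On $\{k<3/4\}$ we have $w\le4k$. The set $\{k\ge3/4\}$ is at positive distance
from $\{k\le1/2\}$, so on it $|\hat\chi_R*\hat u_0|\le C\|\hat u_0\|_{L^1}$ by
\eqref{eq:tail}. Consequently
\[
\|\chi_Ru_0\|_-^2\le4\|\chi_Ru_0\|_k^2+C\|\hat u_0\|_{L^1}^2\int w\le C\|u\|_-^2.
\]
So the multipliers $\chi_R$ are uniformly bounded on $\cH_-$. They converge to
the identity on finitely supported functions, and hence $\chi_Ru\to u$ for every
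$u\in\cH_-$. If $u\in\sN(S)$, then $\chi_Ru\in\sF(S)$. This proves
\eqref{eq:synthesis}.
\end{proof}

\section{Proofs of Theorem \ref{thm:finite} and Theorem \ref{thm:low}}
\label{sec:examples}

We call $(u,v)\in\cH(m)\times\cH(1/m)$ an \emph{obstruction} for the weight $m$
if the product $uv$ is finitely supported and
$\sum_x\ol{u(x)}v(x)\ne\langle u,v\rangle$. The last condition certainly holds
when
\begin{equation}\label{eq:test}
\Big|\sum_x\ol{u(x)}v(x)\Big|>\|u\|_m\|v\|_{1/m}.
\end{equation}

\begin{lem}\label{lem:obstruction}
A weight which has an obstruction does not admit synthesis.
\end{lem}

\begin{proof}
Let $S=\{x:u(x)\ne0\}$, and suppose that $u_n\in\sF(S)$ converge to $u$. Then
$\langle u_n,v\rangle=\sum_x\ol{u_n(x)}v(x)$, and only the fixed finite set
$\{uv\ne0\}$ contributes. In the limit,
$\langle u,v\rangle=\sum_x\ol{u(x)}v(x)$, a contradiction.
\end{proof}

\subsection{Kernels of Finite Range}

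The idea is the following. Each direction $j$ has its own pair of zeros of $P$.
At these zeros $P$ is of order two in the direction $j$ and of order four in the
others. A wave with such a frequency, cut off to a tube of width $L$ and length
$L^2$ along the $j$-th axis, has a small norm in $\cH(P)$. We join such tubes,
turning at each junction, into a chain that runs to infinity. At each junction
two waves cancel exactly on a periodic set, and $v$ will live on that set.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Theorem \ref{thm:criterion} and Lemma \ref{lem:obstruction}, it suffices to
show that $P$ is a weight and has an obstruction.

\emph{Step 1: The zeros of $P$.} Let $\mathbf e_1,\dots,\mathbf e_d$ be the
coordinate vectors and $p_j=\frac{2\pi}3\mathbf e_j$. The $j$-th factor in
\eqref{eq:P} vanishes exactly at $\pm p_j$. Hence
\begin{equation}\label{eq:zeros}
P(\pm p_j+\eta)\asymp\eta_j^2+\sum_{l\ne j}\eta_l^4
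\end{equation}
for small $\eta$, and the upper bound holds for all $\eta\in[-\pi,\pi]^d$.
Integrating the reciprocal in $\eta_j$ gives at most $C|\eta'|^{-2}$, where
$\eta'=(\eta_l)_{l\ne j}$. This is integrable because $d-1\ge3$. So $P$ is a
weight.

\emph{Step 2: A chain of boxes and tubes.} Put
\[
q:=4^{d/(d-5/2)}>4,\qquad L_n:=q^{n/d},\qquad\text{so that}\quad 4^n=L_n^{d-5/2}.
\]
Let $j_n\in\{1,\dots,d\}$ be congruent to $n+1$ modulo $d$. Define
$\nu(n)\in\Z^d$ by $\nu(0)=0$ and $\nu(n+1)=\nu(n)+\mathbf e_{j_n}$. Then
$|\nu_l(n)-n/d|\le1$, so $q^{\nu_l(n)}\asymp L_n$. The boxes
\[
Q_n:=E\cap\prod_{l=1}^d\big[2q^{\nu_l(n)},\,3q^{\nu_l(n)}\big]
\]
are pairwise disjoint. From now on $n\ge n_0$ with $n_0$ large, and constants
depend on neither $n$ nor $n_0$.

Fix a nonzero $\phi\ge0$ in $C_c^\infty((2,3))$. Let $\phi_a$ be the probability
vector on $\Z$ proportional to $\phi(t/q^a)$, and put
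\[
\rho_n(x):=\prod_{l=1}^d\phi_{\nu_l(n)}(x_l).
\]
This is a probability vector supported in $Q_n$. Fix also
$\psi\in C_c^\infty((1,4))$ equal to $1$ on $[2,3]$, and
$\psi_0\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Put
\[
U_n(x):=\psi_0(x_{j_n}/L_n^2)\prod_{l\ne j_n}\psi(x_l/q^{\nu_l(n)}).
\]
Then
\begin{equation}\label{eq:tubes}
U_n=1\ \text{ on }Q_n\cup Q_{n+1},\qquad
U_n=0\ \text{ on }Q_{n'}\ \text{ for }n'\ne n,n+1.
\end{equation}
The first assertion holds because $\nu(n)$ and $\nu(n+1)$ differ only in the
coordinate $j_n$, and $n$ is large. For the second, $\nu(n')$ differs from
$\nu(n)$ in the coordinate $l=j_{n+1}$ if $n'\ge n+2$, and in $l=j_{n-1}$ if
$n'<n$. In both cases $l\ne j_n$, and the $l$-th factor of $U_n$ vanishes on
$Q_{n'}$ because $q>4$.

Finally, introduce the periodic functions
\[
c_n(x):=2\cos(2\pi x_{j_n}/3)\in\{2,-1\},\qquad r_n:=2-c_{n-1}c_n.
\]

\emph{Step 3: Norm estimates.} We claim that
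\begin{equation}\label{eq:norms}
\|c_nU_n\|_P^2\le CL_n^{d-3},\quad
\|c_n(\rho_n-\rho_{n+1})\|_{1/P}^2\le CL_n^{2-d},\quad
\|r_n\rho_n\|_{1/P}^2\le CL_n^{-d}.
\end{equation}
Write $j=j_n$ and $L=L_n$. We use $c_n(x)=e^{ip_j\cdot x}+e^{-ip_j\cdot x}$ and
the identity
\[
\|e^{-ip\cdot x}f\|_m^2=\int|\hat f(\eta)|^2m(p+\eta)\,d\eta.
\]
Let $\nabla_l$ be the difference operator in the direction $l$. By
\eqref{eq:zeros} and Parseval's identity,
\[
\|c_nU_n\|_P^2\le C\Big(\|\nabla_jU_n\|_0^2+\sum_{l\ne j}\|\nabla_l^2U_n\|_0^2\Big).
\]
Each of these differences is $O(L^{-2})$ and is supported on $O(L^{d+1})$ sites.
This gives the first estimate.

Summation by parts shows that $|\hat\phi_a(t)|\le C(1+q^a|t|)^{-d}$ for
$|t|\le\pi$. Also $|\hat\phi_a(t)-1|\le3q^a|t|$. The products $\rho_n$ and
$\rho_{n+1}$ differ only in their $j$-th factor. Therefore
\[
|\hat\rho_n(\eta)|\le\frac C{(1+L|\eta|)^d},\qquad
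|\hat\rho_n(\eta)-\hat\rho_{n+1}(\eta)|\le\frac{CL|\eta_j|}{(1+L|\eta|)^d}.
\]
On a fixed neighborhood of $\eta=0$ we have $\eta_j^2\le CP(\pm p_j+\eta)$.
Treating this neighborhood and its complement separately, we obtain
\[
\int\frac{|\hat\rho_n-\hat\rho_{n+1}|^2(\eta)}{P(\pm p_j+\eta)}\,d\eta
\le CL^2\int\frac{d\eta}{(1+L|\eta|)^{2d}}+CL^{2-2d}\int\frac1P\le CL^{2-d}.
\]
This is the second estimate. The frequencies of $r_n$ are $0$ and
$\pm p_{j_{n-1}}\pm p_{j_n}$, and $P$ is positive at all of them. The same
splitting gives $\|r_n\rho_n\|_{1/P}^2\le CL^{-d}+CL^{-2d}$, which is the third.

\emph{Step 4: The obstruction.} Define the real functions
\[
u:=\sum_{n\ge n_0}2^{-n}c_nU_n,\qquad
v:=\sum_{n\ge n_0}2^{n+1}c_n(\rho_n-\rho_{n+1})+\sum_{n>n_0}2^nr_n\rho_n.
\]
Recall that $4^n=L_n^{d-5/2}$. By \eqref{eq:norms}, the $n$-th term of each
series has norm at most $CL_n^{-1/4}$ in the corresponding space. So the series
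converge, and
\begin{equation}\label{eq:small}
\|u\|_P\,\|v\|_{1/P}\le CL_{n_0}^{-1/2}.
\end{equation}

The function $v$ vanishes outside the boxes $Q_n$, $n\ge n_0$. For $n>n_0$,
\eqref{eq:tubes} shows that on $Q_n$
\begin{align*}
u&=2^{-n}(2c_{n-1}+c_n),\\
v&=2^n(2c_n-c_{n-1}+r_n)\rho_n=2^n(2-c_{n-1})(1+c_n)\rho_n.
\end{align*}
At a point of $Q_n$ where $v\ne0$ we must have $c_{n-1}=-1$ and $c_n=2$, and
then $u=0$. Thus $uv$ is supported in the finite set $Q_{n_0}$. There
$u=2^{-n_0}c_{n_0}$ and $v=2^{n_0+1}c_{n_0}\rho_{n_0}$, so
\[
\sum_xu(x)v(x)=2\sum_xc_{n_0}(x)^2\rho_{n_0}(x)\ge2.
\]
By \eqref{eq:small}, the inequality \eqref{eq:test} holds once $n_0$ is large.
\end{proof}

\subsection{A H\"older Weight on the Circle}

On the line there is no room to turn. Instead we give each link of the chain its
own frequency $p_n$, and we make the weight very small near $\pm p_n$.

Fix $0<s<1$ and a large integer $n_0$. All sums and infima below are over
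indices $\ge n_0$, and constants may depend on $s$ but not on $n_0$. Let
$N_n:=12^{10^n}$, so that $N_{n+1}=N_n^{10}$, and put
\begin{gather*}
p_n:=\frac{2\pi}{N_n},\qquad \delta_n:=N_{n+1}^{-2},\\
I_n:=\{\theta:\big||\theta|-p_n\big|\le\delta_n\},\qquad h_n:=(2^n|I_n|)^{1/s}.
\end{gather*}
Here $|I_n|=2\delta_n/\pi$ is the normalized measure. For $|\theta|\le\pi$ define
\begin{equation}\label{eq:D}
D(\theta):=\min\Big\{|\theta|,\ \inf_n\max\big(\dist(\theta,I_n),h_n\big)\Big\}.
\end{equation}
This is the distance, in the maximum norm of $\R^2$, from $(\theta,0)$ to the
compact set $Z:=\{(0,0)\}\cup\bigcup_n(I_n\times\{h_n\})$. It is an even Lipschitz
function which vanishes only at $0$.

\begin{prop}\label{prop:circle}
If $n_0$ is large, then $m:=D^s$ is a weight and has an obstruction.
\end{prop}

\begin{proof}
\emph{Step 1: The weight.} For $|\theta|>3p_n$ we have
$\dist(\theta,I_n)\ge|\theta|/2$. Hence $1/m\le g_0+\sum_ng_n$, where
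\[
g_0:=2|\theta|^{-s},\qquad
g_n:=\max\big(\dist(\theta,I_n),h_n\big)^{-s}\,1_{\{|\theta|\le3p_n\}}.
\]
These functions satisfy
\begin{equation}\label{eq:gn}
\int_{I_n}g_n=2^{-n},\qquad \int_{\T\setminus I_n}g_n\le Cp_n^{1-s},\qquad
g_n\le CN_{n+1}^2.
\end{equation}
In particular $1/m\in L^1$. Note also that $m\le\pi$, and that $m\le h_n^s$ on
$I_n$.

\emph{Step 2: The junctions.} Consider the sets of integers
\[
T_n:=\Big\{\frac{N_n}4-\frac{N_{n-1}}{12}+lN_{n-1}:\ 1\le l\le N_{n-1}^4\Big\}
\subset\Big[\frac{N_n}4,\ \frac{N_n}4+N_{n-1}^5\Big].
\]
They are disjoint, and $T_n\subset[N_n/4,N_n/2]$. For $x\in T_n$ we have
$|p_nx-\pi/2|\le2\pi N_{n-1}^{-5}$. For $x\in T_{n+1}$ we have
$p_nx\equiv-\pi/6$ modulo $2\pi$. So whenever $|\theta-p_n|\le\delta_n$,
\begin{equation}\label{eq:sines}
\begin{aligned}
|\sin\theta x-1|&\le CN_{n-1}^{-5},&&x\in T_n,\\
|\sin\theta x+\tfrac12|&\le N_{n+1}^{-1},&&x\in T_{n+1}.
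\end{aligned}
\end{equation}

\emph{Step 3: The function $u$.} Let
\[
u_n(x):=\frac1{2\delta_n}\int_{p_n-\delta_n}^{p_n+\delta_n}\sin tx\,dt
=\sin(p_nx)\,\frac{\sin\delta_nx}{\delta_nx},
\]
where $dt$ is ordinary Lebesgue measure. Then $|\hat u_n|=1_{I_n}/|I_n|$, so
$\|u_n\|_m^2\le h_n^s/|I_n|=2^n$. Thus the odd function
$u^*:=\sum_n2^{-n}u_n$ satisfies $\|u^*\|_m\le C$.

Let $x\in T_n$. For $j\le n-2$ we have
$|u_j(x)|\le(\delta_jx)^{-1}\le4N_{n-1}^{-8}$. For $j\ge n+1$ we have
$|u_j(x)|\le p_jx\le CN_n^{-9}$. By \eqref{eq:sines},
$u_n(x)=1+O(N_{n-1}^{-5})$, and $u_{n-1}(x)=-\frac12+O(N_n^{-1})$ if $n>n_0$.
Therefore, on $T_n$,
\begin{equation}\label{eq:ustar}
u^*=\begin{cases}2^{-n_0}+O(N_{n_0-1}^{-5}),&n=n_0,\\
O(N_{n-1}^{-5}),&n>n_0.\end{cases}
\end{equation}
Let $u$ be obtained from $u^*$ by setting it equal to zero on $T_n\cup(-T_n)$ for
all $n>n_0$. As $T_n$ has $N_{n-1}^4$ elements,
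$\|u-u^*\|_0^2\le C\sum_nN_{n-1}^{-6}$. Since $m$ is bounded, $\|u\|_m\le C$.

\emph{Step 4: The function $v$.} Put
\[
v:=\sum_n2^n\,\frac{1_{T_n}-1_{-T_n}}{2N_{n-1}^4},\qquad
S_n(\theta):=N_{n-1}^{-4}\sum_{x\in T_n}\sin\theta x.
\]
We have
\begin{equation}\label{eq:Sn}
|S_n(\theta)|\le\min(1,N_n|\theta|),\qquad\int S_n^2\le N_{n-1}^{-4}.
\end{equation}
Hence $\hat v=i\sum_n2^nS_n$, with convergence in $L^2$ and absolute convergence
almost everywhere. Write $\|\cdot\|_{[n]}$ for the norm of $L^2(g_n)$. Splitting
the integral at $|\theta|=N_{j-1}^{-4}$ and using \eqref{eq:Sn}, we get
\[
\|S_j\|_{[0]}\le CN_{j-1}^{-2(1-s)}.
\]
For $n\ge n_0$, the bounds \eqref{eq:gn} and \eqref{eq:Sn} give
\begin{align*}
\|S_j\|_{[n]}&\le Cp_nN_{n-1}\le CN_{n-1}^{-9},&&j<n,\\
\|S_j\|_{[n]}&\le CN_{n+1}N_{j-1}^{-2}\le CN_{j-1}^{-1},&&j\ge n+2.
\end{align*}
The two remaining terms nearly cancel. By \eqref{eq:sines} and oddness,
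$|S_n+2S_{n+1}|\le CN_{n-1}^{-5}$ on $I_n$. Elsewhere this function is bounded
by $3$. So by \eqref{eq:gn},
\[
\|S_n+2S_{n+1}\|_{[n]}\le C\big(N_{n-1}^{-5}+p_n^{(1-s)/2}\big)\le CN_{n-1}^{-5(1-s)}.
\]
Summing these estimates, we find
\[
\|v\|_{1/m}\le\|\hat v\|_{[0]}+\sum_n\|\hat v\|_{[n]}
\le C\sum_{n\ge n_0}2^nN_{n-1}^{-(1-s)},
\]
which tends to $0$ as $n_0\to\infty$.

The product $uv$ is supported in the finite set $T_{n_0}\cup(-T_{n_0})$. By
\eqref{eq:ustar},
\[
\sum_xu(x)v(x)=1+O(2^{n_0}N_{n_0-1}^{-5}).
\]
So \eqref{eq:test} holds for large $n_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}

We pass to higher dimensions by extending functions from a coordinate axis. The
extension used is the one of least norm, as in Aronszajn's restriction theorem
\cite{Ar}.

\begin{lem}\label{lem:lift}
Let $m\ge0$ be bounded and measurable on $\T\times\T^{d-1}$, and define $W$ by
\[
\frac1{W(\theta_1)}=\int\frac{d\theta'}{m(\theta_1,\theta')}.
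\]
If $W$ is a weight with an obstruction, then so is $m$.
\end{lem}

\begin{proof}
We have $\int1/m=\int1/W<\infty$. Given an obstruction $(u,v)$ for $W$, define
$U$ and $V$ on $\Z^d$ by
\[
\hat U(\theta)=\hat u(\theta_1)W(\theta_1)/m(\theta),\qquad
\hat V(\theta)=\hat v(\theta_1).
\]
Integration in $\theta'$ gives $\|U\|_m=\|u\|_W$, $\|V\|_{1/m}=\|v\|_{1/W}$,
$\langle U,V\rangle=\langle u,v\rangle$ and $U(x_1,0)=u(x_1)$. The function $V$
equals $v$ on the first axis and vanishes off it. Hence $(U,V)$ is an
obstruction for $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $D$ and $Z$ be as in Proposition \ref{prop:circle}. By
\cite[Chapter VI, Theorem 2]{St}, there is a smooth function on
$\R^2\setminus Z$ which is comparable to the distance to $Z$, and whose
derivatives of order $j$ are $O(\dist(\cdot,Z)^{1-j})$. Restrict it to the
horizontal axis, and modify it for $|\theta|\ge1$ so that it stays positive and
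is constant near $\pm\pi$. We obtain a Lipschitz function $\Delta$ on $\T$,
smooth away from $0$, with
\begin{equation}\label{eq:Delta}
\Delta\asymp D,\qquad|\Delta^{(j)}|\le C_j\Delta^{1-j}.
\end{equation}
With $\Delta=\Delta(\theta_1)$, set
\begin{gather*}
m_1:=\Delta^s,\qquad m_2:=\Delta^{2s}+1-\cos\theta_2,\\
m_3:=\exp(-\Delta^{-s})+2-\cos\theta_2-\cos\theta_3.
\end{gather*}
Each $m_d$ is continuous on $\T^d$ and vanishes only at the origin.

For $H>0$ in a bounded range,
\begin{gather*}
\int\frac{d\theta_2}{H+1-\cos\theta_2}\asymp H^{-1/2},\\
\iint\frac{d\theta_2\,d\theta_3}{H+2-\cos\theta_2-\cos\theta_3}\asymp\log\Big(2+\frac1H\Big).
\end{gather*}
So for both $m_2$ and $m_3$, the function $W$ of Lemma \ref{lem:lift} is
comparable to $D^s$, as is $m_1$. Comparable weights have the same obstructions.
By Proposition \ref{prop:circle} and Lemma \ref{lem:lift}, each $m_d$ is a
weight with an obstruction.

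It remains to check the regularity. Since $\Delta$ is Lipschitz,
$m_1\in C^{0,s}$. By \eqref{eq:Delta}, each derivative of $\exp(-\Delta^{-s})$ is
bounded by this function times a negative power of $\Delta$, and so tends to $0$
at the origin. Hence $m_3\in C^\infty$.

For $m_2$ take $s>1/2$ and put $H=\Delta^{2s}$. Then $H\in C^1$ with
$|H'|\le C\Delta^{2s-1}$, and $|H''|\le C\Delta^{2s-2}$ away from $0$. Let
$\lambda$ be the Lipschitz constant of $\Delta$, and let $t,t'$ be at distance
$r$. If $\Delta(t)\ge2\lambda r$, then $\Delta\ge\lambda r$ between $t$ and
$t'$, and we use the bound on $H''$. Otherwise $\Delta\le3\lambda r$ at both
points, and we use the bound on $H'$. In both cases
$|H'(t)-H'(t')|\le Cr^{2s-1}$. Thus $m_2\in C^{1,2s-1}$, and $2s-1$ can be any
number in $(0,1)$.

Finally take $k=\eps m_d$ with $\eps>0$ so small that $k\le1/2$. Then
$w\asymp m_d$. Lemma \ref{lem:obstruction} and Theorem \ref{thm:criterion}
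complete the proof.
\end{proof}

\appendix
\section{Appendix}

We illustrate the results with three kinds of symbols.

(i) \emph{The lattice Laplacian.} Let
$k=\frac1{2d}\sum_j(1-\cos\theta_j)$. The spectrum of $K$ is $[0,1]$, and both
$A$ and $A^{-1}$ are unbounded. The values $0$ and $1$ are each attained at a
single nondegenerate critical point, so (H) holds exactly when $d\ge3$. By
Theorems \ref{thm:criterion} and \ref{thm:positive}, this DPP is a Gibbs measure
if and only if $d\ge3$.

(ii) \emph{Muckenhoupt weights.} Let $d=1$. If $w$ satisfies the $A_2$
condition, then the symmetric partial sums of every Fourier series converge in
$L^2(w)$ \cite{HMW}. So $w$ admits synthesis. For example,
$k=\frac12|\sin(\theta/2)|^a$ with $a>0$ gives a Gibbs measure if and only if
$a<1$. The weight of Proposition \ref{prop:circle} agrees with the $A_2$ weight
$|\theta|^s$, up to a factor of two, outside an arbitrarily small neighborhood
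of the origin.

(iii) \emph{Projections and spanning trees.} Hypothesis (H) fails when $k$ is an
indicator function, as for the discrete sine process. It also fails for
$k=\sin^2(\theta_1/2)/\sum_j\sin^2(\theta_j/2)$, which describes the edges of the
uniform spanning forest parallel to the first axis \cite{LS}. By Theorem
\ref{thm:criterion}, these processes have no absolutely summable potential.

\end{document}
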